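\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newcommand{\opt}{B^{*}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vacate}{\textsc{Vacate}}
\newenvironment{restated}[2]{%
  \begin{trivlist}\item[\hskip\labelsep{\bfseries #1~\ref{#2}.}]\itshape}{\end{trivlist}}

\begin{document}
\title{Linear Subsidies for Envy-Free Allocation beyond Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Linear Subsidies beyond Additive Valuations}
\institute{}
\maketitle

\begin{abstract}
We bound the subsidy needed to divide $m$ indivisible goods among $n$ agents without envy when valuations are not additive. If no good raises a value by more than one, a total of $n-1$ can be necessary, and the best general upper bound in the literature is $O(n^{3/2}\sqrt{\log n})$. We show that $2n+7m/n^{1/3}$ suffices for all nonnegative valuations, and hence for all monotone ones. Such an outcome can be found in $O(mn^2+n^3)$ time using value queries. For $m=o(n^{4/3})$, the worst-case subsidy therefore lies between $n-1$ and $(2+o(1))n$. A linear bound also holds for any number of goods if each agent demands $O(\sqrt n)$ goods, or if valuations are monotone and there are $O(n^{1/3})$ types of goods or $O(\sqrt n)$ types of agents. The main proof has two steps. With one more bundle than there are agents, goods can be inserted one at a time without subsidies growing. The surplus bundle can then be spread, one good each, over mutually indifferent agents, which raises no payment by more than one. Whether a linear subsidy suffices for every monotone instance remains open.
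\end{abstract}

\section{Introduction}

A division of indivisible goods is \emph{envy-free} (EF) if no agent would rather have another agent's bundle~\cite{foley,varian}. The goods alone often cannot be divided in this way, particularly when there are few of them per agent. The classical remedy is to hand out money together with the goods~\cite{maskin}. Someone has to provide this money, so one would like to know how little of it is enough.

In many applications the value of a bundle is not the sum of the values of its goods. A computing job may be unable to use an accelerator without enough memory, and a student may want either of two similar courses but not both. The usual model for such preferences lets each valuation be an arbitrary monotone set function, scaled so that one good never adds more than one dollar. A total subsidy of $n-1$ can then be necessary for $n$ agents. If a single good is worth one dollar to everybody, each agent who does not get it must be paid a dollar.

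For additive valuations this example is the worst one, as conjectured by Halpern and Shah~\cite{halpern} and proved by Brustle et al.~\cite{brustle}. For monotone valuations, Brustle et al.\ obtained the bound $2(n-1)^2$ and Kawase et al.~\cite{kawase} lowered it to $(n^2-n-1)/2$. Dupr\'e la Tour and Suzuki~\cite{dupresuzuki} recently reached $O(n^{3/2}\sqrt{\log n})$ by a nonconstructive topological argument. The obstacle to a linear bound is that subsidies accumulate. Paying one agent can make a second envious, paying the second can make a third envious, and so on. An allocation with envy at most one between any two agents may thus still need individual payments of order $n$.

Average-case analysis indicates what to aim for. Wu~\cite{wu} considered $m=qn+r$ goods with independent random additive values, where $q\ge1$ is fixed and $0<r<n$. The minimum subsidy there is $n-r$ up to an error that is $o(n)$ in probability. A linear subsidy is therefore typical, and its size does not depend on the number $q$ of goods per agent. No comparable statement was known for general monotone valuations. Splitting the goods evenly costs up to $(q+1)(n-1)$, and to our knowledge this was the best worst-case guarantee until $q$ reaches about $\sqrt n$.

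This brings us to a question that is also raised in~\cite{dupresuzuki}:
\begin{quote}
\emph{Does a subsidy linear in the number of agents eliminate envy even when the valuations are chosen by an adversary and need not be additive?}
\end{quote}
We assume only that values are nonnegative and that a good adds at most one to any value. All goods must be allocated, and envy-freeness must hold exactly.

\paragraph{Our contributions.}
We answer the question affirmatively for $m=O(n^{4/3})$, with no further assumption on the valuations. Theorem~\ref{thm:few} gives a polynomial-time algorithm with total subsidy at most $2n+7m/n^{1/3}$. For $m=o(n^{4/3})$ this is two dollars per agent on average, up to lower-order terms, which is within a factor $2+o(1)$ of the lower bound. The range includes the regime studied by Wu and allows $q$ to grow polynomially. The bound improves on that of~\cite{dupresuzuki} for all $m=O(n^{11/6})$. Theorem~\ref{thm:many} removes the restriction on $m$ for three common classes of instances: bounded demand, few types of goods, and few types of agents. In each class the parameter may again grow polynomially with $n$. Table~\ref{tab:summary} lists the bounds. We do not settle the question for unrestricted monotone valuations with many goods.

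\begin{table}[htbp]
\caption{Upper bounds on the minimum total subsidy. The last three rows hold for any number of goods. Every row contains instances that need $n-1$.}
\label{tab:summary}
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Parameter & Valuations & Total subsidy & Linear when\\
\hline
$m$ goods & nonnegative & $2n+7m/n^{1/3}$ (Thm.~\ref{thm:few}) & $m=O(n^{4/3})$\\
\hline
demand $L<n$ & nonnegative & $2n+L(L+1)$ (Thm.~\ref{thm:many}) & $L=O(\sqrt n)$\\
\hline
$t$ types of goods & monotone & $2n+7tn^{2/3}$ (Thm.~\ref{thm:many}) & $t=O(n^{1/3})$\\
\hline
$t$ types of agents & monotone & $3n+2t^2$ (Thm.~\ref{thm:many}) & $t=O(\sqrt n)$\\
\hline
\end{tabular}
\end{table}

\subsection{Related Work}

The results belong to the worst-case theory of subsidies. They are motivated by the analysis of random instances and draw on algorithms for approximate envy-freeness.

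\paragraph{Fair division with subsidies.}
Halpern and Shah~\cite{halpern} proved that payments can support an allocation exactly when no reassignment of its bundles increases welfare. The bound $n-1$ is known for additive goods~\cite{brustle}, additive goods and chores~\cite{lu}, matroid rank functions~\cite{goko}, valuations with marginal values in $\{0,1\}$~\cite{barman}, and monotone valuations in graph orientation problems~\cite{li}. The survey of Liu et al.~\cite{liu} asked for a subquadratic bound for all monotone valuations. Dupr\'e la Tour and Fujii~\cite{duprefujii} gave one when $n$ is a prime power. Dupr\'e la Tour and Suzuki~\cite{dupresuzuki} gave one for every $n$, covering nonnegative or nonpositive valuations with marginal values in $[-1,1]$. Their theorem is the closest earlier result to ours. It does not depend on $m$, and it does not come with an efficient algorithm.

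\paragraph{Asymptotic fair division.}
Dickerson et al.~\cite{dickerson} and Manurangsi and Suksompong~\cite{ms20,ms21} studied when random additive instances can be divided without envy and without money. Unless $m$ is close to a multiple of $n$, this takes order $n\log n/\log\log n$ goods. Wu~\cite{wu} determined the subsidy needed when $m/n$ is bounded, using dual prices of an assignment problem. His treatment of the case $m<n$ exploits the fact that empty bundles fix the dual variables of their recipients. That observation suggested our use of deliberately empty bundles.

\paragraph{Incremental allocation.}
Adding goods to a partial allocation and passing bundles along paths goes back to Lipton et al.~\cite{lipton}. The exchange steps in Section~\ref{sec:many} are modeled on the work of Chaudhury et al.~\cite{charity} on envy-freeness up to any good, where a minimal envied set is given to an agent who envies it. For that notion, Ghosal et al.~\cite{ghosal} bound the number of unallocated goods by the number of agent types. Adjusting payments and moving agents along indifference paths is a standard device in assignment markets~\cite{demange,aragones,klijn}, and related steps appear in~\cite{barman,lu}. What we add is the use of a spare bundle to insert goods singly, together with a way of getting rid of that bundle cheaply (Lemmas~\ref{lem:absorb} and~\ref{lem:finish}).

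\section{Preliminaries}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $M$ of $m$ goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\varnothing)=0$ and
\begin{equation}\label{eq:marginal}
  v_i(S\cup\{g\})\le v_i(S)+1\qquad\text{for all }S\subseteq M,\ g\in M.
\end{equation}
In particular $v_i(S)\le|S|$. We always assume that valuations are \emph{nonnegative}, meaning that $v_i(S)\ge0$ for all $S$. A valuation is \emph{monotone} if $v_i(S)\le v_i(T)$ whenever $S\subseteq T$. Monotone valuations are nonnegative, and we say explicitly when monotonicity is needed. Algorithms access valuations by \emph{value queries}, which return $v_i(S)$ for a given $i$ and $S$. Running times count arithmetic operations and comparisons.

An \emph{outcome} $(A,X)$ consists of a partition $A=(A_1,\ldots,A_n)$ of $M$ into possibly empty bundles and a vector $X=(x_1,\ldots,x_n)$ of nonnegative payments. It is EF if
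\[
  v_i(A_i)+x_i\ge v_i(A_j)+x_j\qquad\text{for all }i,j\in N.
\]
We write $\opt$ for the minimum of $\sum_i x_i$ over all EF outcomes.

We use assignment duality in the following form~\cite[Chapter~17]{schrijver}. For a real $n\times n$ matrix $(w_{ij})$, the linear program
\begin{equation}\label{eq:dual}
  \min\ \sum_{i}\psi_i-\sum_{j}\phi_j
  \qquad\text{s.t.}\qquad \psi_i-\phi_j\ge w_{ij}\quad\text{for all }i,j
\end{equation}
has an optimal solution. Every optimal solution satisfies $\psi_i-\phi_j=w_{ij}$ on every edge of every maximum-weight perfect matching. A matching and a solution can be computed in $O(n^3)$ time.

This yields a simple benchmark. Split $M$ into bundles of size at most $\lceil m/n\rceil$, and let $w_{ij}$ be the value of bundle $j$ to agent $i$. Assign the bundles by a maximum-weight matching and attach the payment $\phi_j-\min_h\phi_h$ to bundle $j$. The outcome is EF, and some agent is paid nothing. Her utility is at most $\lceil m/n\rceil$, so no payment exceeds this number. Hence
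\begin{equation}\label{eq:benchmark}
  \opt\le(n-1)\lceil m/n\rceil\le m+n .
\end{equation}

The next two sections state the results and outline the arguments. Appendices~\ref{app:few} and~\ref{app:many} contain the complete proofs.

\section{Few goods}
\label{sec:few}

The benchmark~\eqref{eq:benchmark} may pay almost every agent the value of a whole bundle. Our main theorem confines such payments to a small set of agents.

\begin{theorem}\label{thm:few}
For all nonnegative valuations,
\[
  \opt\le 2n+\frac{7m}{n^{1/3}},
\]
and an EF outcome within this bound can be computed with $O(mn)$ value queries in $O(mn^2+n^3)$ time. More precisely, let $k$ and $d$ be positive integers with $4k\le n$ and $k^2d\ge m$. Then Algorithm~\ref{alg:spare} returns an EF outcome in which fewer than $2k$ agents receive more than $2d$, and nobody receives more than $2d+2m/n$.
\end{theorem}

For example, if $4\lceil\sqrt m\rceil\le n$, we may take $d=1$ and $k=\lceil\sqrt m\rceil$. All but $O(\sqrt m)$ agents then receive at most two dollars, and the total is $2n+O(m^{3/2}/n)$. For $m=qn+r$ with fixed $q$, this is $2n+O(\sqrt n)$.

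The algorithm attaches payments to bundles rather than to agents. A \emph{configuration} has $n$ or $n+1$ \emph{slots}. Slot $j$ carries a bundle $P_j$ and a payment $y_j\ge0$. The bundles are disjoint but need not cover $M$. Each agent \emph{holds} a different slot. If there are $n+1$ slots, the one that nobody holds is the \emph{spare}. The \emph{utility} of the holder $i$ of slot $j$ is $u_i=v_i(P_j)+y_j$. A configuration is \emph{stable} if
\[
  u_i\ge v_i(P_h)+y_h\qquad\text{for every agent $i$ and every slot $h$, including the spare.}
\]
In a stable configuration, draw an arc from each held slot $j$ to every other slot $h$. Its length is
\[
  \ell(j,h)=u_i-v_i(P_h)-y_h\ge0,
\]
where $i$ holds $j$. An arc of length zero is \emph{tight}, and a \emph{tight path} is a simple path of tight arcs, possibly consisting of a single slot. We write $\dist$ for shortest-path distance.

\begin{lemma}\label{lem:raise}
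In a stable configuration, let $O$ be a set of slots with payments at most one, at least one of which is held. Increase the payment of every slot $h$ by
\[
  \delta_h=\min_{j\in O}\bigl(1-y_j+\dist(j,h)\bigr).
\]
Then $0\le\delta_h<\infty$, the configuration remains stable, and payments in $O$ remain at most one. Afterwards every slot is the end of a tight path that starts at a slot of $O$ with payment exactly one. The increases and the paths can be computed in $O(n^2)$ time.
\end{lemma}

When there is a spare, we define a procedure $\Vacate(O)$. It first raises the payments as in Lemma~\ref{lem:raise} and takes the resulting tight path to the spare. It then moves every agent on this path to the next slot of the path. These moves change no utility, so the configuration remains stable. The new spare belongs to $O$ and has payment exactly one.

\begin{algorithm}[t]
\caption{EF allocation and compensation via a spare slot}
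\label{alg:spare}
\begin{algorithmic}[1]
  \Require Valuations $v_1,\ldots,v_n$ and positive integers $k<n$ and $d$
  \Ensure An EF outcome, under the conditions of Theorem~\ref{thm:few}
  \State Create empty slots $0,1,\ldots,n$ with payment zero, and let agent $i$ hold slot $i$
  \State Call the slots $1,\ldots,k$ \emph{reserved} and the others \emph{ordinary}
  \For{each good $g\in M$}
    \State $\Vacate(\text{ordinary slots})$
    \State Add $g$ to the spare and set the payment of the spare to zero
  \EndFor
  \State Let $O$ be the set of ordinary slots with at most $kd$ goods
  \State $\Vacate(O)$, and let $b$ be the common payment of the reserved slots\label{line:first}
  \State Delete the spare and put its goods into the reserved slots, at most $d$ in each
  \State Reassign the slots and adjust payments by Lemma~\ref{lem:absorb}, with $Q$ the reserved slots
  \State Add $\max\{d-b,0\}$ to every payment\label{line:last}
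  \State \Return the bundle and payment of the slot held by each agent
\end{algorithmic}
\end{algorithm}

\subsection{Inserting the goods}

Adding a good to a held bundle can start a chain of compensations. Adding it to the spare cannot. Nobody envies the spare while it carries one dollar, and by~\eqref{eq:marginal} nobody envies it after the dollar is replaced by a good.

\begin{lemma}\label{lem:insert}
After the loop of Algorithm~\ref{alg:spare}, the configuration is stable and contains every good. The reserved slots are empty, and every ordinary slot has payment at most one.
\end{lemma}

\begin{remark}
The proof also works with no reserved slots. Run the loop on $n-1\ge1$ agents, and give the spare to the remaining agent. This allocates all goods with at most one dollar per agent, so that only one agent, chosen in advance, can be envious.
\end{remark}

\subsection{Removing the spare}

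The goods in the spare still need owners. Adding them to $k$ arbitrary bundles could raise payments by as much as $k$, because one chain of compensations may pass through all of these bundles. The next lemma shows that this does not happen if the holders are indifferent among the bundles. The bound does not depend on how many bundles change.

\begin{lemma}\label{lem:absorb}
Consider a stable configuration with $n$ slots, and a nonempty set $Q$ of slots such that all arcs between slots of $Q$ are tight. Replace each bundle $P_j$ with $j\in Q$ by a bundle $P'_j$ satisfying
\[
  0\le v_i(P'_j)-v_i(P_j)\le d\qquad\text{for all }i\in N.
\]
Then in $O(n^3)$ time one can find a reassignment of the slots and real payments $y'$ under which no agent prefers another slot to her own, and
\[
  y_j-d\le y'_j\le y_j\quad(j\in Q),
  \qquad
  y_j\le y'_j\le y_j+d\quad(j\notin Q).
\]
\end{lemma}

\paragraph{Proof sketch.}
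Take an optimal solution of~\eqref{eq:dual} for the new bundles, measured relative to the old payments and utilities. Shift it so that the largest payment change in $Q$ is zero. Since the former holders of $Q$ were indifferent among these slots, none of their utility changes is negative. We can then truncate every variable to the required interval without losing feasibility or increasing the objective.

\medskip
An arbitrary instance need not contain many mutually indifferent agents. The reserved slots create them, since all empty bundles look alike. The price is that the holders of these slots must be compensated entirely in money. The following lemma bounds this cost.

\begin{lemma}\label{lem:finish}
Let $k$ and $d$ be positive integers. Consider a stable configuration with $n+1$ slots that contains every good and has $k$ empty reserved slots. Let $O$ be a set of other slots, each with at most $kd$ goods and payment at most one. Suppose that some held slot in $O$ has at most $\lambda$ goods. Then lines~\ref{line:first}--\ref{line:last} of Algorithm~\ref{alg:spare} produce an EF outcome in which at most $n+1-|O|$ agents receive more than $2d$, and nobody receives more than $2d+\lambda$.
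\end{lemma}

\paragraph{Proof overview for Theorem~\ref{thm:few}.}
Since $k^2d\ge m$, fewer than $k$ slots have more than $kd$ goods. Hence fewer than $2k$ slots lie outside $O$, and more than half of the agents hold slots in $O$. One of these slots has at most $2m/n$ goods, so Lemmas~\ref{lem:insert} and~\ref{lem:finish} give a total of at most $2dn+4km/n$. We then choose $k\approx n^{2/3}$ and $d=\lceil m/k^2\rceil$.

\begin{remark}
The range grows to $m=o(n^{3/2})$ if $v_i(S)\ge\varepsilon|S|$ for all $i$ and $S$, where $\varepsilon>0$ is fixed. Take $d=1$ and $k=\lceil(2m/n+1)/\varepsilon\rceil$, so that $2k\le n$ for large $n$. After the loop at least $n/2$ ordinary slots are held, and so some agent has utility at most $2m/n+1$. She envies no slot, so every slot has at most $k$ goods. Thus $O$ consists of all ordinary slots, and Lemma~\ref{lem:finish} gives $\opt\le2n+2km/n=(2+o(1))n$.
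\end{remark}

\section{Many goods}
\label{sec:many}

We now allow $m$ to be arbitrary. A valuation $v_i$ has \emph{demand at most $L$} if every $S\subseteq M$ has a subset $T$ with $|T|\le L$ and $v_i(T)\ge v_i(S)$. Such an agent may find every good desirable and may have arbitrary complementarities, but she has no use for more than $L$ goods at once. There are \emph{$t$ types of goods} if $M$ can be split into $t$ classes so that every value $v_i(S)$ depends only on how many goods $S$ contains from each class. There are \emph{$t$ types of agents} if the list $v_1,\ldots,v_n$ contains $t$ distinct functions.

\begin{theorem}\label{thm:many}
The following bounds hold for every number of goods.
\begin{enumerate}
  \item If the valuations are nonnegative and have demand at most $L$, where $1\le L<n$, then $\opt\le2n+L(L+1)$.
  \item If the valuations are monotone and there are $t$ types of goods, then $\opt\le2n+7tn^{2/3}$.
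  \item If the valuations are monotone and there are $t$ types of agents, then some EF outcome pays each agent at most $1+2\lceil t(t-1)/n\rceil$. In particular, $\opt\le3n+2t^2$.
\end{enumerate}
The outcomes in the last two cases can be computed in polynomial time.
\end{theorem}

\subsection{Bounded demand}

With bounded demand we can keep every held bundle small and collect all other goods in one set that nobody envies.

\begin{lemma}\label{lem:demand}
Suppose that the valuations have demand at most $L$, where $1\le L<n$. There is a stable configuration with $n$ slots in which $L$ reserved slots are empty, every other slot has at most $L$ goods and payment at most one, and the set $U$ of unallocated goods satisfies $v_i(U)+1\le u_i$ for every agent $i$.
\end{lemma}

\paragraph{Proof overview for bounded demand.}
Make $U$ the spare, and let $O$ consist of the held slots that are not reserved. The call to $\Vacate(O)$ gives $U$ to an agent and frees a bundle of at most $L$ goods. Lemma~\ref{lem:finish} spreads this bundle over the reserved slots. Only $L+1$ agents can receive more than two dollars.

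\subsection{Few types}

With few types of goods, we first give identical bundles to all agents. Fewer than $tn$ goods remain, and Theorem~\ref{thm:few} applies to them.

With few types of agents, no reserved slots are needed. Agents of one type are already indifferent among their slots, so they can play the role of $Q$ in Lemma~\ref{lem:absorb}. It remains to leave them only a few goods to absorb.

\begin{lemma}\label{lem:types}
Suppose that the valuations are monotone and there are $t$ types of agents. In polynomial time one can find a stable configuration with $n$ slots in which every payment is at most one and at most $t-1$ goods are unallocated.
\end{lemma}

\paragraph{Proof sketch.}
After payments are raised, all slots can be reached by tight paths from at most $t$ slots with payment one. Tentatively add a different good to each of these slots, and offer it the largest payment that causes no envy. Some agent is then indifferent between the enlarged slot and her own. These indifferences and the tight paths contain a cycle, and moving the agents along it allocates at least one more good.

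\section{Conclusion}

For arbitrary monotone valuations and $m=o(n^{4/3})$ goods, the worst-case subsidy is linear in $n$, with a leading constant between one and two. The order of growth found by Wu for random additive instances thus survives both adversarial and non-additive preferences. The subsidy is also linear for any number of goods when the demand or the number of types is at most a suitable power of $n$.

The general case remains open. Our method needs a group of mutually indifferent agents large enough to absorb one bundle. Creating this group with empty bundles may cost the value of a bundle per member, which is too much once bundles are large. A cheaper source of indifference would extend the range. A second question is whether the constant two can be replaced by one, as it can for additive valuations. We pay one dollar to insert the goods and another to remove the spare, and we do not know whether these two costs can be merged.

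\clearpage
\appendix

\section{Missing Proofs of Section~\ref{sec:few}}
\label{app:few}

We prove the four lemmas in order and then deduce Theorem~\ref{thm:few}.

\begin{restated}{Lemma}{lem:raise}
In a stable configuration, let $O$ be a set of slots with payments at most one, at least one of which is held. Increase the payment of every slot $h$ by $\delta_h=\min_{j\in O}(1-y_j+\dist(j,h))$. Then $0\le\delta_h<\infty$, the configuration remains stable, and payments in $O$ remain at most one. Afterwards every slot is the end of a tight path that starts at a slot of $O$ with payment exactly one. The increases and the paths can be computed in $O(n^2)$ time.
\end{restated}

\begin{proof}
A held slot of $O$ has an arc to every other slot, so each $\delta_h$ is finite. It is nonnegative because arc lengths are nonnegative and $y_j\le1$ on $O$. For $h\in O$, the choice $j=h$ gives $\delta_h\le1-y_h$, so payments in $O$ remain at most one.

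For every arc $(j,h)$, the triangle inequality gives $\delta_h\le\delta_j+\ell(j,h)$. The new length of this arc is $\ell(j,h)+\delta_j-\delta_h$, which is therefore nonnegative. Hence the new configuration is stable.

Fix a slot $h$. Let $j\in O$ attain the minimum defining $\delta_h$, and take a simple shortest path from $j$ to $h$. The new lengths along this path sum to
\[
  \dist(j,h)+\delta_j-\delta_h=\delta_j-(1-y_j)\le0.
\]
Each of them is nonnegative. So all of them are zero and $\delta_j=1-y_j$. Thus the path is tight and starts at a slot with new payment one.

To compute the increases and the paths, add a source with an arc of length $1-y_j$ to each $j\in O$ and run Dijkstra's algorithm once. \qed
\end{proof}

\subsection{Inserting the goods}

\begin{restated}{Lemma}{lem:insert}
After the loop of Algorithm~\ref{alg:spare}, the configuration is stable and contains every good. The reserved slots are empty, and every ordinary slot has payment at most one.
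\end{restated}

\begin{proof}
We show that each iteration preserves stability, the emptiness of the reserved slots, and the bound on ordinary payments. All three hold initially, when every utility is zero.

There are $n+1-k\ge2$ ordinary slots, so at least one is held and Lemma~\ref{lem:raise} applies. After the call to $\Vacate$, the three properties still hold, and the spare $j$ is an ordinary slot with payment one. Stability and~\eqref{eq:marginal} give
\[
  v_i(P_j\cup\{g\})\le v_i(P_j)+1\le u_i\qquad\text{for all }i\in N.
\]
So nobody envies the spare once it receives $g$ and its payment is set to zero. No other slot changes, and no utility changes because nobody holds $j$. Each good is inserted once and is never removed in the loop. \qed
\end{proof}

\subsection{Removing the spare}

\begin{restated}{Lemma}{lem:absorb}
Consider a stable configuration with $n$ slots, and a nonempty set $Q$ of slots such that all arcs between slots of $Q$ are tight. Replace each bundle $P_j$ with $j\in Q$ by a bundle $P'_j$ satisfying $0\le v_i(P'_j)-v_i(P_j)\le d$ for all $i\in N$. Then in $O(n^3)$ time one can find a reassignment of the slots and real payments $y'$ under which no agent prefers another slot to her own, with $y_j-d\le y'_j\le y_j$ for $j\in Q$ and $y_j\le y'_j\le y_j+d$ for $j\notin Q$.
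\end{restated}

\begin{proof}
Number the slots so that agent $i$ holds slot $i$, and let $u_i$ be her utility before the change. Put $P'_j=P_j$ for $j\notin Q$, and define
\[
  w_{ij}=v_i(P'_j)+y_j-u_i .
\]
Stability and the hypotheses give
\begin{align}
  w_{ij}&\le0 \quad\text{and}\quad w_{jj}=0 &&\text{for } i\in N,\ j\notin Q,\label{eq:w1}\\
  w_{ij}&\le d &&\text{for } i\in N,\ j\in Q,\label{eq:w2}\\
  w_{ij}&\ge0 &&\text{for } i,j\in Q.\label{eq:w3}
\end{align}
Let $(\psi,\phi)$ be an optimal solution of~\eqref{eq:dual} for these weights. Adding one constant to all variables changes neither the constraints nor the objective, so we may assume that $\max_{j\in Q}\phi_j=0$. Comparing with a slot that attains this maximum and using~\eqref{eq:w3}, we get
\begin{equation}\label{eq:psi}
  \psi_i\ge0\qquad\text{for all }i\in Q.
\end{equation}
Let $c(z)=\min\{\max\{z,0\},d\}$. This function is nondecreasing and $1$-Lipschitz. Define
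\[
  \psi'_i=c(\psi_i)\quad(i\in N),
  \qquad
  \phi'_j=
  \begin{cases}
    c(\phi_j), & j\notin Q,\\
    \max\{\phi_j,-d\}, & j\in Q.
  \end{cases}
\]
Then $\phi'_j\in[0,d]$ for $j\notin Q$, and $\phi'_j\in[-d,0]$ for $j\in Q$.

\emph{The new solution is feasible.} First let $j\notin Q$. If $\psi_i\ge\phi_j$, then $\psi'_i-\phi'_j\ge0\ge w_{ij}$ by~\eqref{eq:w1}. If $\psi_i<\phi_j$, the Lipschitz property gives $\psi'_i-\phi'_j\ge\psi_i-\phi_j\ge w_{ij}$.

Now let $j\in Q$. If $\phi_j<-d$ or $\psi_i>d$, then $\psi'_i-\phi'_j\ge d\ge w_{ij}$ by~\eqref{eq:w2}. Otherwise $\phi'_j=\phi_j$ and $\psi'_i\ge\psi_i$, so the constraint is inherited from $(\psi,\phi)$.

\emph{The new solution is optimal.} The objective equals $\sum_j(\psi_j-\phi_j)$, and we show that no term increases. For $j\notin Q$, feasibility and $w_{jj}=0$ give $\psi_j\ge\phi_j$. Hence $\psi'_j-\phi'_j\le\psi_j-\phi_j$ by the Lipschitz property. For $j\in Q$, we have $\psi'_j\le\psi_j$ by~\eqref{eq:psi}, and $\phi'_j\ge\phi_j$ by definition.

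Reassign the slots by a maximum-weight perfect matching for $w$, and put $y'_j=y_j+\phi'_j$. For all $i$ and $j$,
\[
  v_i(P'_j)+y'_j=u_i+w_{ij}+\phi'_j\le u_i+\psi'_i .
\]
Since $(\psi',\phi')$ is optimal, equality holds when $i$ is matched to $j$. So no agent prefers another slot, and $y'$ lies in the stated intervals. The computation consists of one assignment problem and the truncation. \qed
\end{proof}

\begin{restated}{Lemma}{lem:finish}
Let $k$ and $d$ be positive integers. Consider a stable configuration with $n+1$ slots that contains every good and has $k$ empty reserved slots. Let $O$ be a set of other slots, each with at most $kd$ goods and payment at most one. Suppose that some held slot in $O$ has at most $\lambda$ goods. Then lines~\ref{line:first}--\ref{line:last} of Algorithm~\ref{alg:spare} produce an EF outcome in which at most $n+1-|O|$ agents receive more than $2d$, and nobody receives more than $2d+\lambda$.
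\end{restated}

\begin{proof}
Let $y$ denote the payments after $\Vacate(O)$. The spare now lies in $O$, so all reserved slots are held. They are empty and their holders do not envy one another. Hence they have a common payment $b$, and all arcs between them are tight.

We need two bounds involving $b$. Consider the agent who, before the call, held a slot of $O$ with at most $\lambda$ goods. After the payments are raised her utility is at most $\lambda+1$, and the moves do not change it. She does not envy a reserved slot, so
\[
  b\le\lambda+1 .
\]
Next, the holder $i$ of a reserved slot has utility $b$. Since valuations are nonnegative,
\[
  y_j\le v_i(P_j)+y_j\le b\qquad\text{for every slot }j .
\]

The spare has at most $kd$ goods, so they fit into the reserved slots with at most $d$ in each. A set $S$ of at most $d$ goods satisfies $0\le v_i(S)\le d$ for every agent $i$. Deleting the spare leaves a stable configuration with $n$ slots, and Lemma~\ref{lem:absorb} applies with $Q$ the set of reserved slots. It gives an assignment without envy in which the reserved slots have payments in $[b-d,b]$ and each other slot $j$ has a payment in $[y_j,y_j+d]$. All goods are now allocated. Adding the same amount to every payment creates no envy.

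If $b<d$, we add $d-b$. All payments become nonnegative, and none exceeds $(b+d)+(d-b)=2d$.

If $b\ge d$, we add nothing, and all payments are already nonnegative. The slots of $O$ have payments at most $1+d\le2d$. The other $n+1-|O|$ slots have payments at most $b+d\le\lambda+2d$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:few}]
Let $4k\le n$ and $k^2d\ge m$. Lemma~\ref{lem:insert} describes the configuration after the loop. At most $k-1$ slots have more than $kd$ goods, since $k$ such slots would contain more than $k^2d\ge m$ goods. Together with the $k$ reserved slots, this gives
\[
  n+1-|O|\le2k-1 .
\]
At least $|O|-1\ge n-2k+1>n/2$ slots of $O$ are held, so one of them has at most $2m/n$ goods. Lemma~\ref{lem:finish} with $\lambda=2m/n$ proves the claim about individual payments. Summing them gives
\begin{equation}\label{eq:total}
  \opt\le2dn+\frac{4km}{n}.
\end{equation}

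We now derive the first bound, which is trivial for $m=0$. If $n\le343$, then $n^{1/3}\le7$ and the bound follows from~\eqref{eq:benchmark}. If $n>343$, take
\[
  k=\lceil n^{2/3}\rceil,\qquad d=\lceil m/k^2\rceil .
\]
Since $n^{2/3}>49$, we have $4k\le4.1\,n^{2/3}\le n$. Also $k^2d\ge m$ and $d\le1+m/n^{4/3}$. Substituting into~\eqref{eq:total} yields
\[
  \opt\le2n+\frac{2m}{n^{1/3}}+\frac{4.1\,m}{n^{1/3}}\le2n+\frac{7m}{n^{1/3}} .
\]

The algorithm calls $\Vacate$ exactly $m+1$ times and solves one assignment problem, so it runs in $O(mn^2+n^3)$ time. Each change of a bundle requires $n$ value queries. There are $m$ changes in the loop and at most $m$ afterwards. The benchmark outcome used for $n\le343$ is found within the same bounds. \qed
\end{proof}

\section{Missing Proofs of Section~\ref{sec:many}}
\label{app:many}

Each part of Theorem~\ref{thm:many} is proved after the lemma it needs.

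\subsection{Bounded demand}

\begin{restated}{Lemma}{lem:demand}
Suppose that the valuations have demand at most $L$, where $1\le L<n$. There is a stable configuration with $n$ slots in which $L$ reserved slots are empty, every other slot has at most $L$ goods and payment at most one, and the set $U$ of unallocated goods satisfies $v_i(U)+1\le u_i$ for every agent $i$.
\end{restated}

\begin{proof}
Declare $L$ of the $n$ slots reserved, and let $O$ be the nonempty set of the others. Call a stable configuration \emph{admissible} if the reserved slots are empty and every slot of $O$ has at most $L$ goods and payment at most one. The configuration with empty bundles and zero payments is admissible.

There are finitely many choices of bundles and holders. For each choice the admissible payment vectors form a closed set. This set is bounded, because the holder of a slot in $O$ has utility at most $L+1$ and does not envy the reserved slots. Hence some admissible configuration maximizes $\sum_iu_i$. Among the maximizers, choose one in which the fewest slots of $O$ have payment exactly one.

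Applying Lemma~\ref{lem:raise} gives another admissible configuration. All slots are held, so maximality forces every increase to be zero. Therefore every slot is already the end of a tight path from a slot of $O$ with payment one.

Suppose that $v_i(U)+1>u_i$ for some agent $i$. Choose an inclusion-minimal set $S\subseteq U$ such that $v_i(S)+1>u_i$ for some agent $i$. The demand of this agent is at most $L$, so minimality gives $|S|\le L$. Put
\[
  z=\min_{i\in N}\bigl(u_i-v_i(S)\bigr),
\]
and let agent $a$ attain the minimum. Then $z<1$. We also have $z\ge0$. This is clear if $S$ is empty. Otherwise take any $g\in S$. Minimality and~\eqref{eq:marginal} give $u_i\ge v_i(S\setminus\{g\})+1\ge v_i(S)$ for every agent $i$.

Take a tight path $j_0,\ldots,j_r$ such that $j_0\in O$ has payment one and $a$ holds $j_r$. Move the holder of $j_s$ to $j_{s+1}$ for each $s<r$. Replace the bundle of $j_0$ by $S$, set its payment to $z$, and give this slot to $a$. The old goods of $j_0$ become unallocated.

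No utility changes, and nobody envies $j_0$ by the definition of $z$. The new configuration is thus an admissible maximizer. It has one fewer slot of $O$ with payment one, which is a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:many}, part 1]
Take the configuration of Lemma~\ref{lem:demand}, and add a spare slot with bundle $U$ and payment one. The result is stable and contains every good. Let $O$ be the set of the $n-L$ held slots that are not reserved. Apply Lemma~\ref{lem:finish} with $k=L$, $d=1$ and $\lambda=L$. At most $n+1-|O|=L+1$ agents receive more than two, and nobody receives more than $L+2$. The total is at most $2n+L(L+1)$. \qed
\end{proof}

\subsection{Few types}

\begin{proof}[of Theorem~\ref{thm:many}, part 2]
Suppose that class $s$ contains $m_s$ goods. Form disjoint bundles $Z_1,\ldots,Z_n$, each with $\lfloor m_s/n\rfloor$ goods from every class $s$. The set $M'$ of remaining goods has size at most $t(n-1)$. For $S\subseteq M'$ define
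\[
  v'_i(S)=v_i(Z_j\cup S)-v_i(Z_j).
\]
This does not depend on $j$, because values depend only on the number of goods from each class. The function $v'_i$ vanishes on the empty set, satisfies~\eqref{eq:marginal}, and is nonnegative because $v_i$ is monotone.

Theorem~\ref{thm:few} computes an EF outcome $(A',X)$ for these valuations with total payment at most $2n+7tn^{2/3}$. Give agent $j$ the bundle $Z_j\cup A'_j$ and the payment $x_j$. Agent $i$ values this at $v_i(Z_1)+v'_i(A'_j)+x_j$. The first term does not depend on $j$, so the outcome is EF. \qed
\end{proof}

\begin{restated}{Lemma}{lem:types}
Suppose that the valuations are monotone and there are $t$ types of agents. In polynomial time one can find a stable configuration with $n$ slots in which every payment is at most one and at most $t-1$ goods are unallocated.
\end{restated}

\begin{proof}
Start with empty slots and zero payments. While at least $t$ goods are unallocated, we perform the following round. It preserves stability and the bound on payments, and it allocates at least one more good.

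Apply Lemma~\ref{lem:raise} with $O$ the set of all slots. By stability, two agents of the same type have equal utility, so the arcs between their slots are tight. For each type, choose one slot held by that type and a slot with payment one from which it can be reached by a tight path. Let $R$ be the set of these starting slots. Then $1\le|R|\le t$, and every slot can be reached from $R$ along tight arcs. Breadth-first search from $R$ gives a spanning forest of tight arcs whose roots are exactly the slots of $R$, with all arcs directed away from the roots.

Choose distinct unallocated goods $g_r$ for $r\in R$. Put
\[
  z_r=\min_{i\in N}\bigl(u_i-v_i(P_r\cup\{g_r\})\bigr),
\]
and let agent $a_r$ attain the minimum. Since $y_r=1$, stability and~\eqref{eq:marginal} give $z_r\ge0$. The holder $i$ of $r$ has $u_i=v_i(P_r)+1$, so monotonicity gives $z_r\le1$.

Let $f(r)$ be the root of the tree that contains the slot of $a_r$. The map $f:R\to R$ has a cycle $C$, possibly of length one. For each $r\in C$, consider the tree path from $f(r)$ to the slot of $a_r$. These paths lie in different trees, because $f$ is a bijection on $C$. Simultaneously for all $r\in C$, do the following:
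\begin{enumerate}
  \item move every agent on the path other than $a_r$ to the next slot of the path;
  \item add $g_r$ to slot $r$, set its payment to $z_r$, and give it to $a_r$.
\end{enumerate}
Every slot again has exactly one holder. Indeed, each non-root slot on a path is taken by the previous agent on that path, and each root $r\in C$ is left by its holder and taken by $a_r$.

The moves of the first kind follow tight arcs into unchanged slots. Agent $a_r$ keeps her utility by the choice of $z_r$. So no utility changes. By the definition of $z_r$, nobody envies a changed slot. The configuration is therefore stable, and its payments lie in $[0,1]$.

There are at most $m$ rounds, each taking $O(n^2)$ time and $O(nt)$ value queries. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:many}, part 3]
Take the configuration of Lemma~\ref{lem:types}. Let $Q$ be the set of slots held by the agents of a most frequent type, so that $|Q|\ge n/t$. All arcs between slots of $Q$ are tight. Put $d=\lceil t(t-1)/n\rceil$. Since $|Q|\,d\ge t-1$, the unallocated goods can be added to the slots of $Q$ with at most $d$ in each. By monotonicity and~\eqref{eq:marginal}, this raises every value of these slots by an amount in $[0,d]$.

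Lemma~\ref{lem:absorb} gives an assignment without envy whose payments lie in $[-d,1+d]$. Adding $d$ to every payment yields an EF outcome in which each agent receives at most $1+2d$. The total is at most $3n+2t(t-1)\le3n+2t^2$, and every step takes polynomial time. \qed
\end{proof}

\end{document}
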